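\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\eps}{\varepsilon}
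\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\de}{\mathrm{d}}
\newcommand{\gm}{\mathbin{\#}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ldet}{ldet}

\title{A Criterion for Efficient Optimization of\\ Vector and Multi-Species Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a single sphere, Subag's algorithm reaches the ground state energy of the spin glass with mixture $\phi$ exactly when $(\phi'')^{-1/2}$ is concave.
We extend this criterion to spherical models with any number of species and vector components.
If the covariance is convex and its secants are dominated by the matrix geometric mean of its Hessians, then a bounded number of gradient evaluations suffices to find an approximate ground state, for all species sizes and external fields.
The same holds when several energies must be large at once.
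In particular, for even $\phi$ with $(\phi'')^{-1/2}$ concave, every nondegenerate finite pattern of overlaps and lower bounds on energies that occurs in the landscape can be found efficiently.
The criterion also covers elastic manifolds on arbitrary graphs in long-range and logarithmically correlated potentials.
The proof shows that a minimizer of the interpolation bound has no macroscopic jump, by taking the geometric mean of the stability inequalities at the two ends of a jump.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite set of species $s$, with proportions $\lambda_s>0$ summing to one and integers $n_s\ge1$.
Let $n=\sum_s n_s$ and $N=\sum_s N_s$, where $N_s/N\to\lambda_s$.
A configuration $\sigma$ consists of one matrix $\sigma_s\in\bbR^{N_s\times n_s}$ for each species.
Write $\hat\sigma\in\bbR^{N\times n}$ for the block-diagonal matrix with blocks $\sigma_s/\sqrt{\lambda_sN}$.
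We study the Hamiltonian
\begin{equation}\label{eq:H}
H_N(\sigma)=\sqrt N\sum_{p\ge1}\tr\big(G_p^\top\,\hat\sigma^{\otimes p}J_p\big),
\end{equation}
where $J_p\in\bbR^{n^p\times k_p}$ are fixed matrices and $G_p\in\bbR^{N^p\times k_p}$ have i.i.d.\ standard Gaussian entries.
The \textbf{overlap} $R(\sigma,\sigma')=\hat\sigma^\top\hat\sigma'$ lies in the space $\bbM$ of block-diagonal matrices with blocks of sizes $n_s\times n_s$, and
\[
\bbE H_N(\sigma)H_N(\sigma')=N\xi(R(\sigma,\sigma')),\qquad
\xi(R)=\sum_{p\ge1}\tr\big(J_p^\top R^{\otimes p}J_p\big).
\]
A function $\xi$ of this form is called a \textbf{mixture}. Its linear term is the external field.

Let $\bbS\subseteq\bbM$ be the subspace of symmetric matrices, and fix a positive definite $Q\in\bbS$.
The state space and the ground state energy are
\[
\cS_N(Q)=\{\sigma:R(\sigma,\sigma)=Q\},\qquad
\GS_N=\frac1N\max_{\sigma\in\cS_N(Q)}H_N(\sigma).
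\]
Overlaps between points of $\cS_N(Q)$ lie in the convex set $\cB=\{Q^{1/2}UQ^{1/2}:U\in\bbM,\ \|U\|\le1\}$, where $\|\cdot\|$ is the operator norm.
We always assume $\xi((1+\eps)Q)<\infty$ for some $\eps>0$, so that $\xi$ is analytic near $\cB$.
Taking all $n_s=1$ gives the multi-species spherical model \cite{BS22,HS23a}.
Taking one species gives the spherical model with vector spins, which includes $n$ copies of one spin glass with prescribed overlaps \cite{PT07,Ko20}.

A basic problem about such random functions is to decide which of them can be maximized efficiently.
On a single sphere ($n=1$, $Q=1$) the following result supplies a simple criterion.

\begin{theorem}[\cite{CS17,Sub21}]\label{thm:scalar}
Consider a single sphere with nonzero mixture $\phi$, where $\phi'(0)=0$. Then $\GS_N$ converges in probability to
\[
\min_a\ \frac12\int_0^1\Big(\phi''(q)a(q)+\frac1{a(q)}\Big)\de q,
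\]
where the minimum is over concave nonincreasing $a:[0,1]\to(0,\infty)$ and is attained.
For each $\eps>0$, a Hessian ascent algorithm reaches energy $\int_0^1\phi''(q)^{1/2}\de q-\eps$ with probability tending to one.
\end{theorem}

By the AM--GM inequality, the two values agree exactly when $(\phi'')^{-1/2}$ is concave.
When they differ, no Lipschitz algorithm closes the gap \cite{HS25,HS23a}.

With several species or vector spins, the order parameter is a path of matrices.
The algorithm and the Parisi formula each select a path through a variational problem, and neither path is explicit, so the comparison above is no longer available.
To our knowledge, no general criterion has been given for these models outside the topologically trivial phase.

\subsection{Main Results}

We give a criterion that involves only $\xi$ and $Q$.
For $A,B\in\bbM$ put
\[
\tau(A)=\sum_s\lambda_s\tr A_s,\qquad \la A,B\ra=\tau(A^\top B).
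\]
Gradients of functions on $\bbM$ are taken in this inner product.
For $R\in\bbS$ we have $\nabla\xi(R)\in\bbS$, and we write $K(R):\bbS\to\bbS$ for the Hessian at $R$ of the restriction of $\xi$ to $\bbS$.
The \textbf{geometric mean} of two positive definite operators is
\begin{equation}\label{eq:gm}
A\gm B=A^{1/2}\big(A^{-1/2}BA^{-1/2}\big)^{1/2}A^{1/2}.
\end{equation}
For positive semidefinite operators it is $\lim_{t\downarrow0}(A+tI)\gm(B+tI)$.

\begin{definition}\label{def:secant}
A smooth function $\xi$ on $\cB$ satisfies the \textbf{secant condition} if it is convex on $\cB$ and, for all $0\preceq R\preceq R'\preceq Q$ with $\Delta=R'-R$,
\begin{equation}\label{eq:secant}
\la\nabla\xi(R')-\nabla\xi(R),\Delta\ra\le\big\la\Delta,\big(K(R)\gm K(R')\big)\Delta\big\ra .
\end{equation}
\end{definition}

The external field does not affect this condition.
Neither do the proportions $\lambda_s$, because the geometric mean of two quadratic forms does not depend on the inner product used to represent them \cite{PW75}.

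Next we define the energy that our algorithm reaches. For positive semidefinite $A,B\in\bbS$ let
\[
\sF(A,B)=\tau\big((A^{1/2}BA^{1/2})^{1/2}\big).
\]
A \textbf{chain} is a finite sequence $0=Q_0\preceq Q_1\preceq\dots\preceq Q_T=Q$ in $\bbS$.
With the convention $\nabla\xi(Q_{-1})=0$, set
\begin{equation}\label{eq:A}
\sA(\xi,Q)=\sup_{\text{chains}}\ \sum_{t=0}^{T-1}\sF\big(Q_{t+1}-Q_t,\ \nabla\xi(Q_t)-\nabla\xi(Q_{t-1})\big).
\end{equation}
A \textbf{first-order algorithm} is a randomized procedure that evaluates the gradient of the Hamiltonian at a number of points independent of $N$, and performs polynomially many other arithmetic operations.
It runs in polynomial time when $\xi$ is a polynomial.

\begin{theorem}\label{thm:main}
Suppose the mixture $\xi$ satisfies the secant condition. Then $\GS_N\to\sA(\xi,Q)$ in probability.
For every $\eps>0$ there is a first-order algorithm whose output $\sigma\in\cS_N(Q)$ satisfies
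\[
\lim_{N\to\infty}\bbP\big[H_N(\sigma)/N\ge\GS_N-\eps\big]=1.
\]
\end{theorem}

Our second result treats several energies at once.
Let $H^1_N,\dots,H^r_N$ be of the form \eqref{eq:H}, with the same $G_p$ and different matrices $J_p$.
This allows both independent and correlated Hamiltonians.
For $w\in(0,\infty)^r$ let $\xi_w$ be the mixture of $\sum_aw_aH_N^a$.
Call $e\in\bbR^r$ \textbf{feasible} if
\[
\limsup_{N\to\infty}\bbP\big[\exists\,\sigma\in\cS_N(Q):\ H^a_N(\sigma)\ge Ne_a\text{ for all }a\big]>0.
\]

\begin{theorem}\label{thm:patterns}
Suppose $\xi_w$ satisfies the secant condition for all $w\in(0,\infty)^r$, and let $e$ be feasible.
For every $\eps>0$ there is a first-order algorithm whose output $\sigma\in\cS_N(Q)$ satisfies $H^a_N(\sigma)\ge N(e_a-\eps)$ for all $a$, with probability tending to one.
\end{theorem}

The secant condition is preserved by sums.
It holds for every convex quadratic, and for $\phi(\ell(R))$ whenever $\ell$ is linear and $(\phi'')^{-1/2}$ is concave (Proposition~\ref{prop:ridge}).
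For example, Theorem~\ref{thm:main} applies to every multi-species mixture
\[
\xi(q)=\sum_\alpha c_\alpha\,\phi\Big(\sum_sa_{\alpha,s}q_s\Big),\qquad \phi(x)=x^2+\frac{x^4}{12},\qquad Q=I,
\]
where $c_\alpha\ge0$ and the $a_\alpha$ are probability vectors.
For copies of a single spin glass we obtain an exact characterization.

\begin{corollary}\label{cor:copies}
Let $\phi$ be a nonzero even mixture on a single sphere, with Hamiltonian $h_N$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\phi''>0$ and $(\phi'')^{-1/2}$ is concave on $[-1,1]$.
\item The limiting ground state energy of $h_N$ is $\sA(\phi,1)$.
\item For every $n$, every $Q\succ0$ with unit diagonal and every $w\in(0,\infty)^n$, the maximum of $\frac1N\sum_iw_ih_N(x_i)$ over $x_1,\dots,x_n\in\bbR^N$ with $x_i^\top x_l=NQ_{il}$ converges in probability to $\sA(\xi_w,Q)$, where $\xi_w(R)=\sum_{i,l}w_iw_l\phi(R_{il})$.
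\end{enumerate}
When they hold, the conclusion of Theorem~\ref{thm:patterns} applies to the energies $h_N(x_1),\dots,h_N(x_n)$ for every such $Q$.
\end{corollary}

Thus no constraint on the overlaps of finitely many points creates a gap between what exists and what can be found, unless there is already a gap for one point.

Our last application concerns random potentials on $\bbR^N$.
Fix $a>0$ and $\gamma\in(0,1]$, and let $D(y)=\int_0^y(a+x)^{-\gamma}\de x$.
Let $(c_{il})$ be an $n\times n$ positive semidefinite matrix with nonnegative entries.
Consider centered jointly Gaussian fields $V_1,\dots,V_n$ on $\bbR^N$ with
\[
\bbE V_i(x)V_l(y)=\frac{Nc_{il}}2\Big(D\big(\tfrac{|x|^2}N\big)+D\big(\tfrac{|y|^2}N\big)-D\big(\tfrac{|x-y|^2}N\big)\Big).
\]
These are the long-range ($\gamma<1$) and logarithmically correlated ($\gamma=1$) potentials of \cite{MP91,FS07,FB08}.
The choice $c=I$ gives a directed elastic manifold with $n$ sites, and $c_{il}\equiv1$ places all sites in one common potential.

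\begin{corollary}\label{cor:manifold}
Take one species and any $Q\succ0$, and let $x_1,\dots,x_n$ be the columns of $\sigma$.
On $\cS_N(Q)$, up to additive random constants of order $\sqrt N$, the energies $V_i(x_i)$ have the joint law of Hamiltonians of the form \eqref{eq:H} for which every $\xi_w$ satisfies the secant condition.
Hence Theorems~\ref{thm:main} and~\ref{thm:patterns} apply to these Hamiltonians.
\end{corollary}

The elastic energy of any weighted graph on the $n$ sites is constant on $\cS_N(Q)$, as is any other rotation-invariant interaction.
So the corollary requires no symmetry of the graph.

\begin{remark}
The secant condition is sufficient, and Corollary~\ref{cor:copies} shows that it is necessary for even mixtures on a single sphere.
We do not claim that it is necessary for each individual model.
For instance, a strong external field makes the model easy to optimize whether or not \eqref{eq:secant} holds.
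We also do not treat non-convex $\xi$.
\end{remark}

\subsection{Previous Work on Optimizing Spin Glasses}

Subag's Hessian ascent \cite{Sub21} was followed by the incremental message passing algorithms of Montanari \cite{Mon19} and El Alaoui--Montanari--Sellke \cite{AMS21}, and by Sellke's extension to external fields \cite{Sel24}.
Huang and Sellke proved matching hardness for Lipschitz algorithms \cite{HS25}.
The work closest to ours is their determination of the Lipschitz threshold of all multi-species spherical models \cite{HS23a,HS23b}.
They showed that this threshold equals the ground state energy in the topologically trivial phase \cite{HS23c}.
The sums in \eqref{eq:A} are matrix versions of discretizations of their functional, and the algorithm in Section~\ref{sec:alg} is a matrix version of the incremental algorithms just cited.
Our main contribution is the matching upper bound.

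On the equilibrium side, Parisi-type formulas for coupled spherical systems were obtained in \cite{PT07,Ko20,Ko19} and at zero temperature in \cite{AZ22}.
The quadratic case has an explicit ground state formula \cite{BFK23}.
Convex multi-species models were solved in \cite{BS22}, and more general spherical models are treated in the recent papers \cite{CM26,Che26}.
We use only the upper bound that comes from Guerra's interpolation \cite{Gue03}.
As in \cite{Sub21,HS23d} on one sphere, the lower bound is a construction read off from a minimizer of the variational problem.

For one particle in a power-law correlated potential, the replica method predicts full replica symmetry breaking when $\gamma<1$, with $\gamma=1$ as the borderline case \cite{MP91,FS07,FB08}.
Ben Arous and Kivimae used translation invariance to reduce the elastic manifold on a discrete torus to a scalar variational problem \cite{BK24}, and distinguished one-step from full replica symmetry breaking for the elastic polymer \cite{BK26}.
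Corollary~\ref{cor:manifold} does not rely on a scalar reduction.

\section{The Secant Condition}\label{sec:prelim}

This section outlines the proof and collects the deterministic facts that it needs.

\subsection{Proof Outline for Theorem~\ref{thm:main}}

\paragraph{Lower Bound}
For any mixture and any chain, we build $\sigma$ from orthogonal increments with Gram matrices $Q_{t+1}-Q_t$.
Each increment is aligned with the new part of the current gradient, whose covariance is $\nabla\xi(Q_t)-\nabla\xi(Q_{t-1})$.
This attains the sum in \eqref{eq:A}; see Section~\ref{sec:alg}.

\paragraph{Upper Bound}
In Section~\ref{sec:upper} we minimize the interpolation bound over a fine fixed grid of Parisi parameters $m_j$.
A minimizer yields overlaps $R_0\preceq\dots\preceq R_k=Q$ and positive definite matrices $\Gamma_j$ such that
\[
\Gamma_j-\Gamma_{j-1}=m_j\big(\nabla\xi(R_j)-\nabla\xi(R_{j-1})\big),\qquad
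\Gamma_{j-1}^{-1}-\Gamma_j^{-1}=m_j(R_j-R_{j-1}).
\]
If all jumps $R_j-R_{j-1}$ are small, the minimum is close to a sum of the form \eqref{eq:A}.

Write $\sL_\Gamma$ for the operator $E\mapsto\Gamma E\Gamma$ on $\bbS$.
Second-order optimality gives $K(R_j)\preceq\sL_{\Gamma_j}$ at both ends of each jump, up to a small error.
Taking geometric means,
\[
K(R_{j-1})\gm K(R_j)\preceq\sL_{\Gamma_{j-1}\gm\Gamma_j}.
\]
The two identities above imply that the operator on the right maps $R_j-R_{j-1}$ exactly to $\nabla\xi(R_j)-\nabla\xi(R_{j-1})$.
So each jump satisfies the reverse of \eqref{eq:secant}.
After a perturbation of $\xi$ that makes \eqref{eq:secant} strict, this forces the jumps to be small.

\subsection{Preliminaries on Positive Matrices}

\begin{lemma}\label{lem:gm}
The geometric mean is symmetric and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is monotone in each argument, and $(A+A')\gm(B+B')\succeq A\gm B+A'\gm B'$.
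\item $A\gm A=A$ and $(aA)\gm(bB)=\sqrt{ab}\,(A\gm B)$ for $a,b\ge0$.
\item If $A,B\succ0$ and $M=A\gm B$, then $MA^{-1}M=B$ and $MB^{-1}M=A$.
\item If $\Gamma,\Gamma'\in\bbS$ are positive definite, then $\sL_\Gamma\gm\sL_{\Gamma'}=\sL_{\Gamma\gm\Gamma'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $A\gm B$ is the largest self-adjoint $X$ with $\left(\begin{smallmatrix}A&X\\X&B\end{smallmatrix}\right)\succeq0$; see \cite{And79} or \cite[Chapter 4]{Bha07}.
This gives symmetry and (a).
Parts (b) and (c) follow from \eqref{eq:gm} and symmetry.
Part (d) follows from \eqref{eq:gm}, since $(\sL_A)^t=\sL_{A^t}$ and $\sL_A\sL_B\sL_A=\sL_{ABA}$ for positive definite $A,B$.
\end{proof}

\begin{lemma}\label{lem:F}
Let $A,B,B',X\in\bbS$ be positive semidefinite.
\begin{enumerate}[label=(\alph*)]
\item $\sF(A,B)=\sF(B,A)=\max_U\tau(A^{1/2}UB^{1/2})$, where $U$ ranges over orthogonal matrices in $\bbM$.
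\item $\sF(XBX,B)=\la X,B\ra$.
\item $|\sF(A,B)-\sF(A,B')|\le n\|A\|^{1/2}\|B-B'\|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the singular value decomposition of $B^{1/2}A^{1/2}$ in each block.
For (b), use (a) and $B^{1/2}XBXB^{1/2}=(B^{1/2}XB^{1/2})^2$.
Part (c) follows from (a) and the standard bound $\|B^{1/2}-B'^{1/2}\|\le\|B-B'\|^{1/2}$.
\end{proof}

Define $\theta(R)=\la\nabla\xi(R),R\ra-\xi(R)$.

\begin{lemma}\label{lem:mono}
Let $\xi$ be a mixture, $0\preceq R\preceq R'\preceq Q$ and $E\succeq0$. Then
\[
0\preceq\nabla\xi(R)\preceq\nabla\xi(R'),\qquad
0\le\theta(R)\le\theta(R'),\qquad
\la E,K(R)E\ra\le\la E,K(R')E\ra .
\]
\end{lemma}

\begin{proof}
At a positive semidefinite point, every iterated derivative of $\xi$ in positive semidefinite directions is a sum of terms $\tr(J_p^\top(A_1\otimes\dots\otimes A_p)J_p)$ with all $A_i\succeq0$.
These terms are nonnegative, which gives the first and third claims.
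The second follows in the same way from $\theta(R)=\sum_p(p-1)\tr(J_p^\top R^{\otimes p}J_p)$.
\end{proof}

\subsection{Examples and Strict Mixtures}

\begin{proposition}\label{prop:ridge}
The functions satisfying the secant condition form a convex cone, which contains every convex polynomial of degree at most two.
It also contains $R\mapsto\phi(\ell(R))$ whenever $\ell:\bbM\to\bbR$ is linear, $\phi''>0$ on $\ell(\cB)$, and $(\phi'')^{-1/2}$ is concave there.
\end{proposition}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:gm}(a),(b).
For the second, put $x=\ell(R)$, $x'=\ell(R')$ and $u=(\phi'')^{-1/2}$.
The Hessians at $R$ and $R'$ are multiples of one operator, so the right side of \eqref{eq:secant} is $(x'-x)^2/(u(x)u(x'))$.
By concavity of $u$, the left side is
\begin{equation}\label{eq:scalar-secant}
(x'-x)^2\int_0^1\frac{\de t}{u((1-t)x+tx')^2}
\le(x'-x)^2\int_0^1\frac{\de t}{((1-t)u(x)+tu(x'))^2}
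=\frac{(x'-x)^2}{u(x)u(x')}.\qedhere
\end{equation}
\end{proof}

We will first prove the upper bound under a quantitative form of the secant condition.

\begin{definition}\label{def:strict}
A mixture $\xi$ is \textbf{strict} if there is $c>0$ such that its Hessian on $\bbM$ is at least $c$ everywhere on $\cB$, and the following holds.
For $0\preceq R\preceq R'\preceq Q$, write $\Delta=R'-R$, $\delta=\tau(\Delta)$ and $\Pi=\nabla\xi(R')-\nabla\xi(R)$. Then
\begin{align}
\nabla\xi(R)\succeq cI,\qquad \Pi&\succeq c\delta I,\label{eq:s1}\\
\big\la\Delta,(K(R)\gm K(R'))\Delta\big\ra&\ge\la\Pi,\Delta\ra+c\delta^4,\label{eq:s2}\\
\la\Delta,K(R')\Delta\ra&\ge\la\Pi,\Delta\ra+c\delta^3.\label{eq:s3}
\end{align}
\end{definition}

Let $b=10\tau(Q)$, and let $\psi$ be the quartic with $\psi(0)=0$, $\psi'(0)=1$ and $\psi''(x)=1+x/b+x^2/b^2$. Define
\begin{equation}\label{eq:zeta}
\zeta(R)=\tfrac12\la R,R\ra+\psi(\tau(R)).
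\end{equation}

\begin{lemma}\label{lem:strict}
The function $\zeta$ is a mixture.
If a mixture $\xi$ satisfies the secant condition, then $\xi+\rho\zeta$ is strict for every $\rho>0$.
\end{lemma}

\begin{proof}
Let $\Lambda\in\bbS$ have blocks $\lambda_sI$, and let $v_s=\sum_i\mathbf e_i\otimes\mathbf e_i$, summed over the standard basis vectors in block $s$.
Then $\tau(R)^p=\tr(\Lambda^{\otimes p}R^{\otimes p})$ and $\la R,R\ra=\sum_s\lambda_sv_s^\top R^{\otimes2}v_s$.
Since $\psi$ has nonnegative coefficients, $\zeta$ is a mixture.

We have $\psi''>0$ on $\bbR$, so the Hessian of $\zeta$ is at least $1$.
Also $\nabla\zeta(R)=R+\psi'(\tau(R))I$, with $\psi',\psi''\ge1$ on $[0,\infty)$.
Together with Lemma~\ref{lem:mono} for $\xi$, this gives \eqref{eq:s1}.

For \eqref{eq:s2}, Lemma~\ref{lem:gm}(a) reduces the claim to the summand $\psi(\tau(R))$.
With $y=x/b\in[0,1/10]$,
\[
b^2\big(3\psi'''(x)^2-2\psi''(x)\psi''''(x)\big)=-1+8y+8y^2<0 .
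\]
Hence $u=(\psi'')^{-1/2}$ satisfies $u''\le-c'$ on $[0,\tau(Q)]$ for some $c'>0$.
In \eqref{eq:scalar-secant}, $u$ therefore exceeds its chord by at least $c't(1-t)\delta^2/2$, and the two sides differ by at least a constant times $\delta^4$.

Finally, $\la\Pi,\Delta\ra=\int_0^1\la\Delta,K(R+t\Delta)\Delta\ra\de t$.
By Lemma~\ref{lem:mono}, every mixture satisfies \eqref{eq:s3} with $c=0$.
The summand $\rho\psi(\tau(R))$ contributes a surplus of at least $\rho\delta^3/(2b)$, since $\psi'''\ge1/b$ on $[0,\infty)$.
\end{proof}

\begin{remark}
The secant condition is not confined to the sums in Proposition~\ref{prop:ridge}.
For an arbitrary mixture $\xi$, it holds for $\zeta+t\xi$ when $t>0$ is small.
Indeed, this function is uniformly convex, and the operator $K(R)\gm K(R')-\int_0^1K(R+x\Delta)\de x$ is smooth in $(t,R,R')$, symmetric in $(R,R')$ and zero when $R=R'$.
Its $t$-derivative is therefore $O(\delta^2)$, so the surplus $c\delta^4$ in \eqref{eq:s2} changes by $O(t\delta^4)$.
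\end{remark}

\section{Following a Chain by Gradient Steps}\label{sec:alg}

In this section $\xi$ is an arbitrary mixture.
The proof below uses the Gaussian conditioning method of Bolthausen \cite{Bol14}.

\begin{proposition}\label{prop:alg}
For every $\eps>0$ there is a first-order algorithm whose output $\sigma\in\cS_N(Q)$ satisfies $H_N(\sigma)/N\ge\sA(\xi,Q)-\eps$ with probability tending to one.
\end{proposition}

\begin{proof}
Fix a chain and write $A_t=Q_{t+1}-Q_t$ and $B_t=\nabla\xi(Q_t)-\nabla\xi(Q_{t-1})$.
Both are positive semidefinite, by Lemma~\ref{lem:mono}.
Choose orthogonal $U_t\in\bbM$ with $\tau(A_t^{1/2}U_tB_t^{1/2})=\sF(A_t,B_t)$.
It suffices to reach energy $\sum_t\sF(A_t,B_t)+o_P(1)$.

\emph{The algorithm.}
All matrix operations below take place separately in each species, and we omit the index $s$.
We maintain a point $\sigma^t$ and a subspace $\mathcal V_t\subseteq\bbR^{N_s}$, starting from $\sigma^0=0$ and $\mathcal V_0=\{0\}$.
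Let $\pi_t$ be the orthogonal projection onto $\mathcal V_t^\perp$.
At step $t$, compute $g^t=\nabla H_N(\sigma^t)\in\bbR^{N_s\times n_s}$, draw a fresh standard Gaussian matrix $W_t$ of the same size, and set
\[
Z_t=\pi_tg^t(B_t^+)^{1/2}+\pi_tW_t(I-B_t^+B_t),
\]
where $B_t^+$ is the pseudoinverse.
We will show by induction that, given the past,
\begin{equation}\label{eq:innovation}
\pi_tg^t\text{ has i.i.d.\ }\mathcal N(0,B_t)\text{ rows in an orthonormal basis of }\mathcal V_t^\perp .
\end{equation}
Then $Z_t$ is a standard Gaussian matrix with columns in $\mathcal V_t^\perp$, and $\pi_tg^t=Z_tB_t^{1/2}$. Put
\[
\sigma^{t+1}=\sigma^t+\sqrt{\lambda_sN}\,Z_t(Z_t^\top Z_t)^{-1/2}U_t^\top A_t^{1/2},
\]
and let $\mathcal V_{t+1}$ be spanned by $\mathcal V_t$ and the columns of $Z_t$.
The columns of $\sigma^0,\dots,\sigma^{t+1}$ and $g^0,\dots,g^t$ lie in $\mathcal V_{t+1}$.
The increments are orthogonal, so $R(\sigma^t,\sigma^{t'})=Q_{\min(t,t')}$.
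In particular the output $\sigma^T$ lies in $\cS_N(Q)$.

\emph{Proof of \eqref{eq:innovation}.}
Let $\cF_t$ be generated by $g^u,W_u$ for $u<t$. It determines $\mathcal V_t$ and $\sigma^0,\dots,\sigma^t$.
Each query point is determined by earlier observations.
So the law of $H_N$ given $\cF_t$ is the original Gaussian law conditioned on the linear constraints $\nabla H_N(\sigma^u)=g^u$, $u<t$, with the points $\sigma^u$ treated as deterministic.

For deterministic subspaces $\mathcal V_t$, expand $H_N=H^{(0)}+H^{(1)}+H^{(\ge2)}$ according to the total degree in $\pi_t\sigma$.
The three terms are independent, since in a basis adapted to $\mathcal V_t$ they involve disjoint entries of the $G_p$.
At a point $x$ with columns in $\mathcal V_t$, the part $(I-\pi_t)\nabla H_N(x)$ is determined by $H^{(0)}$, and $\pi_t\nabla H_N(x)$ by $H^{(1)}$.
Differentiating the covariance shows that for two such points $x,x'$, corresponding rows of $\pi_t\nabla H_N(x)$ and $\pi_t\nabla H_N(x')$ have cross-covariance $\nabla\xi(R(x,x'))$, and distinct rows are independent.
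Hence, before conditioning, the sequence $(\pi_t\nabla H_N(\sigma^u))_{u\le t}$ has independent increments with row covariances $B_u$.
The constraints set its terms with $u<t$ to zero, and otherwise involve only $H^{(0)}$.
This proves \eqref{eq:innovation}.

\emph{The energy.}
The increment $\sigma^{t+1}-\sigma^t$ has columns in $\mathcal V_t^\perp$, so
\[
H_N(\sigma^{t+1})-H_N(\sigma^t)=\sum_s\tr\big((g_s^t)^\top(\sigma_s^{t+1}-\sigma_s^t)\big)+H^{(\ge2)}(\sigma^{t+1}),
\]
where the expansion is with respect to $\mathcal V_t$.
The constraints in $\cF_{t+1}$ involve only $H^{(0)}$ and $H^{(1)}$.
Given $\cF_{t+1}$, the last term is therefore a centered Gaussian with variance at most $N\xi(Q)$.
Since $\dim\mathcal V_t$ is bounded, $Z_t^\top Z_t=\lambda_sN(I+o_P(1))$.
So the first term equals $N\tau(B_t^{1/2}U_t^\top A_t^{1/2})+o_P(N)=N\sF(A_t,B_t)+o_P(N)$.
Summing over $t$ and using $H_N(0)=0$ completes the proof.
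\end{proof}

\section{From a Minimizer to a Chain: Proof of Theorem~\ref{thm:main}}\label{sec:upper}

Until the final proof of this section, $\xi$ is a strict mixture.
Constants $c,C>0$ may depend on $\xi$, $Q$ and $(\lambda_s)$, but not on the small parameter $\eta>0$.
Define the grid
\[
m_0=0,\qquad m_j=\eta(1+\eta)^{j-1}\quad(1\le j\le k),
\]
where $k$ is the first index with $m_k\ge1/\eta$.

\subsection{The Interpolation Bound}

By continuity, $\xi$ is uniformly convex on $\cB'=\{R\in\bbS:-(1+\eps)Q\preceq R\preceq(1+\eps)Q\}$ for some $\eps>0$. For $P\in\bbS$ let
\[
\xi^*(P)=\max_{R\in\cB'}\big(\la P,R\ra-\xi(R)\big).
\]
This function is convex and continuously differentiable, and its gradient is the unique maximizer.
Any $R$ with $0\preceq R\preceq Q$ is interior to $\cB'$.
So $\xi^*$ is smooth near $P=\nabla\xi(R)$, and
\begin{equation}\label{eq:conj}
\xi^*(P)=\theta(R),\qquad\nabla\xi^*(P)=R,\qquad\nabla^2\xi^*(P)=K(R)^{-1}.
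\end{equation}

A \textbf{trial} consists of matrices $\Gamma_0\succ0$ and $0\preceq P_0\preceq\dots\preceq P_k=\nabla\xi(Q)$ in $\bbS$.
Given a trial, set
\[
\Pi_j=P_j-P_{j-1},\qquad\Gamma_j=\Gamma_{j-1}+m_j\Pi_j\quad(1\le j\le k),\qquad\chi_j=\Gamma_j^{-1}\quad(0\le j\le k).
\]
With $\ldet\Gamma=\tau(\log\Gamma)$, define $\cP$ by
\begin{equation}\label{eq:P}
2\cP=\la\Gamma_k,Q\ra+\la\chi_0,P_0\ra+\sum_{j=1}^k\frac{\ldet\Gamma_j-\ldet\Gamma_{j-1}}{m_j}-\sum_{j=1}^km_j\big(\xi^*(P_j)-\xi^*(P_{j-1})\big).
\end{equation}
The following is Guerra's bound \cite{Gue03} at zero temperature. We include the proof for our setting.

\begin{proposition}\label{prop:guerra}
Suppose a trial has $P_j=\nabla\xi(R_j)$ with $0\preceq R_0\preceq\dots\preceq R_k=Q$.
Then $\limsup_N\bbE\,\GS_N\le\cP$.
\end{proposition}

\begin{proof}
Fix a finite set $\Sigma\subseteq\cS_N(Q)$ and $\beta>m_k$.
Let $(v_\alpha)_{\alpha\in\mathbb N^k}$ be a Ruelle cascade with parameters $m_1/\beta<\dots<m_k/\beta$, and let $\alpha\wedge\alpha'$ be the length of the common prefix of $\alpha$ and $\alpha'$.
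Take independent centered Gaussian families $Y_\alpha$ and $z_{\alpha,s}\in\bbR^{N_s\times n_s}$, built from independent increments along the tree.
The first has covariance $N\theta(R_{\alpha\wedge\alpha'})$, which is possible by Lemma~\ref{lem:mono}.
The second has independent rows with cross-covariance $(P_{\alpha\wedge\alpha'})_s$.
Put $X_\alpha(\sigma)=\sum_s\tr(z_{\alpha,s}^\top\sigma_s)$ and
\[
f(t)=\frac1\beta\bbE\log\sum_{\alpha,\ \sigma\in\Sigma}v_\alpha\exp\Big(\beta\sqrt t\,\big(H_N(\sigma)+Y_\alpha\big)+\beta\sqrt{1-t}\,X_\alpha(\sigma)\Big).
\]
For two states with overlap $R$ and $\alpha\wedge\alpha'=j$, the covariance of $H_N+Y$ minus that of $X$ is
\[
N\big(\xi(R)-\xi(R_j)-\la\nabla\xi(R_j),R-R_j\ra\big).
\]
This is nonnegative by convexity, and it vanishes when the two states coincide.
Gaussian integration by parts gives $f'\le0$.

We evaluate the endpoints by the cascade recursion \cite[Theorem 2.9]{Pan13}.
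It states that if $\Phi_\alpha$ is a fixed function $\Phi_k$ of the increments along the path to $\alpha$, then $\frac1\beta\bbE\log\sum_\alpha v_\alpha e^{\beta\Phi_\alpha}=\bbE\Phi_0$.
Here $\Phi_{j-1}=m_j^{-1}\log\bbE_je^{m_j\Phi_j}$, and $\bbE_j$ integrates the increment at level $j$.
In particular,
\[
f(1)\ge\bbE\max_{\Sigma}H_N+\frac N2\sum_{j=1}^km_j\big(\theta(R_j)-\theta(R_{j-1})\big).
\]
For $f(0)$, completing the square gives
\[
X_\alpha(\sigma)\le\frac N2\la\Gamma_k,Q\ra+\frac12\sum_s\tr\big(z_{\alpha,s}\Gamma_{k,s}^{-1}z_{\alpha,s}^\top\big).
\]
If $g\sim\mathcal N(0,\Pi)$ and $\Gamma-m\Pi\succ0$, then
\[
\frac1m\log\bbE\exp\Big(\frac m2(y+g)^\top\Gamma^{-1}(y+g)\Big)=\frac12y^\top(\Gamma-m\Pi)^{-1}y+\frac1{2m}\log\frac{\det\Gamma}{\det(\Gamma-m\Pi)}.
\]
Applying this to each row at each level,
\[
f(0)\le\frac{\log|\Sigma|}\beta+\frac N2\Big(\la\Gamma_k,Q\ra+\la\chi_0,P_0\ra+\sum_{j=1}^k\frac{\ldet\Gamma_j-\ldet\Gamma_{j-1}}{m_j}+o(1)\Big).
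\]
The error comes only from replacing $N_s/N$ by $\lambda_s$, so it does not depend on $\Sigma$ or $\beta$.
Send $\beta\to\infty$, let $\Sigma$ increase to a dense set, and use \eqref{eq:conj}.
\end{proof}

\subsection{Optimality Conditions}

\begin{lemma}\label{lem:exists}
The functional $\cP$ attains its minimum over trials.
\end{lemma}

\begin{proof}
The $P_j$ range over a compact set, on which the last sum in \eqref{eq:P} is bounded.
The other terms are nonnegative, and $\la\Gamma_k,Q\ra\to\infty$ as $\|\Gamma_0\|\to\infty$.
Concavity of $\ldet$ gives
\[
\la\chi_0,P_0\ra\ge\la\chi_k,P_0\ra\ge\frac{\ldet(\Gamma_k+m_kP_0)-\ldet\Gamma_k}{m_k}.
\]
Also $\Gamma_k+m_kP_0\succeq m_1P_k\succ0$.
So the two middle terms of \eqref{eq:P} add up to at least $(\ldet(m_1P_k)-\ldet\Gamma_0)/m_k$.
This tends to infinity as $\Gamma_0$ approaches a singular matrix.
\end{proof}

Fix a minimizing trial, and define
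\begin{equation}\label{eq:R}
R_0=\chi_0P_0\chi_0,\qquad
\Delta_j=\frac{\chi_{j-1}-\chi_j}{m_j}=\chi_j\Pi_j\chi_{j-1},\qquad
R_j=R_{j-1}+\Delta_j,\qquad\delta_j=\tau(\Delta_j).
\end{equation}
Each $\Delta_j$ is positive semidefinite because $\Gamma_{j-1}\preceq\Gamma_j$.
The next lemma gives the usual critical point equations; compare \cite{Ko19,CM23}.

\begin{lemma}\label{lem:first}
We have $R_k=Q$ and $P_j=\nabla\xi(R_j)$ for all $j$.
The derivatives of $\cP$ in $\Gamma_0,P_0,\dots,P_{k-1}$ all vanish.
\end{lemma}

\begin{proof}
Changing $\Gamma_0$ shifts all $\Gamma_j$ equally.
The gradient of $2\cP$ in $\Gamma_0$ is thus $Q-R_0-\sum_j\Delta_j=Q-R_k$, and it must vanish.

Now let $0\le j<k$ and replace $P_j$ by $P_j+tE$, keeping $\Gamma_0$ fixed.
Then $\Gamma_j$ changes by $tm_jE$, and each of $\Gamma_{j+1},\dots,\Gamma_k$ changes by $-t(m_{j+1}-m_j)E$.
The gradient of \eqref{eq:P} under a common shift of $\Gamma_{j+1},\dots,\Gamma_k$ is
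\[
Q-\sum_{i>j+1}\Delta_i+\frac{\chi_{j+1}}{m_{j+1}}=R_j+\frac{\chi_j}{m_{j+1}}.
\]
The terms containing $\ldet\Gamma_j$ (for $j\ge1$), or the term $\la\chi_0,P_0\ra$ (for $j=0$), contribute $(1-m_j/m_{j+1})\chi_j$.
Adding the contribution of $\xi^*$, we get
\begin{equation}\label{eq:gradP}
\nabla_{P_j}(2\cP)=(m_{j+1}-m_j)(\hat R_j-R_j),\qquad\hat R_j=\nabla\xi^*(P_j).
\end{equation}

By Lemma~\ref{lem:mono} and $R_k=Q$, the matrices $\nabla\xi(R_j)$ also satisfy the order constraints of a trial.
These constraints are convex, so minimality gives
\[
\sum_{j<k}(m_{j+1}-m_j)\big\la\hat R_j-R_j,\nabla\xi(R_j)-P_j\big\ra\ge0.
\]
On the other hand, $\hat R_j$ maximizes $\la P_j,\cdot\ra-\xi$ on $\cB'$, so
\[
\big\la\hat R_j-R_j,P_j-\nabla\xi(R_j)\big\ra\ge\big\la\hat R_j-R_j,\nabla\xi(\hat R_j)-\nabla\xi(R_j)\big\ra\ge c\|\hat R_j-R_j\|^2.
\]
Hence $\hat R_j=R_j$ for all $j<k$.
This point is interior to $\cB'$, so $P_j=\nabla\xi(R_j)$, and \eqref{eq:gradP} vanishes.
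\end{proof}

The order constraints allow only some perturbations of the $P_j$.
A Perron--Frobenius argument shows that these are enough to control the whole Hessian.

\begin{lemma}\label{lem:second}
Let $0\le j<k$. Suppose that $j=0$, or that at least one of $\Delta_j,\Delta_{j+1}$ is nonzero. Then
\begin{equation}\label{eq:stable}
K(R_j)\preceq(1+C\eta)\,\sL_{\Gamma_j}.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=K(R_j)$ and $\chi=\chi_j$, and let $E\succeq0$.
By \eqref{eq:s1}, we have $P_0\succ0$, and $\Pi_i\succ0$ whenever $\Delta_i\ne0$.
So one of $P_j\pm tE$ satisfies the order constraints for all small $t>0$.
Since the first derivatives of $\cP$ vanish, its second derivative along such a perturbation is nonnegative.

Suppose $j\ge1$, and keep $\Gamma_0$ fixed.
In \eqref{eq:P}, each concave term $\ldet\Gamma_i$ with $i>j$ has a positive coefficient.
Dropping their second derivatives and using \eqref{eq:conj},
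\[
(m_{j+1}-m_j)\la E,K^{-1}E\ra-\Big(\frac1{m_j}-\frac1{m_{j+1}}\Big)m_j^2\la E,\chi E\chi\ra\ge0.
\]
As $m_{j+1}/m_j=1+\eta$, this gives
\begin{equation}\label{eq:cone}
\la E,\chi E\chi\ra\le(1+C\eta)\la E,K^{-1}E\ra .
\end{equation}

Suppose $j=0$, and replace $(P_0,\Gamma_0)$ by $(P_0-tE,\Gamma_0-tm_1E)$.
This leaves $\Gamma_1,\dots,\Gamma_k$ unchanged. The second derivative of $2\cP$ is
\[
m_1\Big(\la E,K^{-1}E\ra-\la E,\chi E\chi\ra+2m_1\tau(\chi E\chi E\chi P_0)\Big).
\]
The last trace is at most $\|\chi^{1/2}P_0\chi^{1/2}\|\,\la E,\chi E\chi\ra$.
The square of this norm is the spectral radius of $(\chi P_0)^2=R_0P_0$, which is at most $\|Q\|\,\|\nabla\xi(Q)\|$.
Since $m_1=\eta$, \eqref{eq:cone} holds in this case too.

It remains to extend \eqref{eq:cone} to all $E\in\bbS$.
The operator $\mathcal T=K\sL_\chi$ is self-adjoint and positive for the inner product $\la E,K^{-1}E'\ra$, and \eqref{eq:cone} bounds its Rayleigh quotient on the positive semidefinite cone.
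By Lemma~\ref{lem:mono}, $\mathcal T$ preserves this cone.
Let $\mu$ be its largest eigenvalue.
The cone spans $\bbS$, so it contains some $E$ with a nonzero component in the eigenspace of $\mu$.
Then $\lim_{l\to\infty}\mu^{-l}\mathcal T^lE$ is an eigenvector in the cone, and therefore $\mu\le1+C\eta$.
Thus $\sL_\chi\preceq(1+C\eta)K^{-1}$. Taking inverses gives \eqref{eq:stable}.
\end{proof}

\subsection{Ruling Out Jumps}

For $1\le j\le k$ let $M_j=\Gamma_{j-1}\gm\Gamma_j$.
Lemma~\ref{lem:gm}(c) gives $M_j(\chi_{j-1}-\chi_j)M_j=\Gamma_j-\Gamma_{j-1}$, that is,
\begin{equation}\label{eq:key}
M_j\Delta_jM_j=\Pi_j .
\end{equation}

\begin{proposition}\label{prop:nojump}
We have $\|\chi_0\|\le C$, $\sum_{j=1}^k(1+m_j)\delta_j\le C$ and $\max_j\delta_j\le C\sqrt\eta$.
\end{proposition}

\begin{proof}
Since $K(R_0)\succeq c$, the case $j=0$ of \eqref{eq:stable} gives $\Gamma_0\succeq cI$.
The second claim follows from $\sum_j\Delta_j\preceq Q$ and $\sum_jm_j\Delta_j=\chi_0-\chi_k$.
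It implies $\delta_k\le C/m_k\le C\eta$.

Now let $1\le j<k$ with $\Delta_j\ne0$.
Lemma~\ref{lem:second} applies at both $j-1$ and $j$. By Lemma~\ref{lem:gm}(a),(b),(d),
\[
K(R_{j-1})\gm K(R_j)\preceq(1+C\eta)\,\sL_{M_j}.
\]
Test this against $\Delta_j$, using \eqref{eq:s2} on the left and \eqref{eq:key} on the right:
\[
\la\Pi_j,\Delta_j\ra+c\delta_j^4\le(1+C\eta)\la\Pi_j,\Delta_j\ra .
\]
As $\nabla\xi$ is Lipschitz, $\la\Pi_j,\Delta_j\ra\le C\delta_j^2$. Hence $\delta_j^2\le C\eta$.
\end{proof}

The first overlap $R_0$ need not be small.
We reach it by a fixed point iteration, as in the first phase of the algorithms of \cite{Sel24,HS23b}.

\begin{lemma}\label{lem:root}
Let $S_0=0$ and $S_{t+1}=\chi_0\nabla\xi(S_t)\chi_0$.
Then $S_t$ increases to a limit $S\preceq R_0$ with $\tau(R_0-S)\le C\eta$.
\end{lemma}

\begin{proof}
The map $R\mapsto\chi_0\nabla\xi(R)\chi_0$ preserves order by Lemma~\ref{lem:mono}, and it fixes $R_0$ by Lemma~\ref{lem:first}.
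So $S_t$ increases to a fixed point $S\preceq R_0$.
Put $\Delta=R_0-S$, $\delta=\tau(\Delta)$ and $\Pi=\nabla\xi(R_0)-\nabla\xi(S)$, so that $\Gamma_0\Delta\Gamma_0=\Pi$.
By \eqref{eq:s3} and \eqref{eq:stable},
\[
\la\Pi,\Delta\ra+c\delta^3\le\la\Delta,K(R_0)\Delta\ra\le(1+C\eta)\la\Pi,\Delta\ra .
\]
Since $\la\Pi,\Delta\ra\le C\delta^2$, we get $\delta\le C\eta$.
\end{proof}

\subsection{Building the Chain}

\begin{proposition}\label{prop:value}
The minimizing trial satisfies $\cP\le\sA(\xi,Q)+C\eta^{1/4}$.
\end{proposition}

\begin{proof}
From \eqref{eq:R} we have $\la\Gamma_0,R_0\ra=\la\chi_0,P_0\ra$ and
\[
\la\Gamma_j,R_j\ra-\la\Gamma_{j-1},R_{j-1}\ra=\la\chi_{j-1},\Pi_j\ra+m_j\la\Pi_j,R_{j-1}\ra .
\]
Convexity of $\xi^*$ and concavity of $\ldet$ give
\[
\xi^*(P_j)-\xi^*(P_{j-1})\ge\la\Pi_j,R_{j-1}\ra,\qquad
\frac{\ldet\Gamma_j-\ldet\Gamma_{j-1}}{m_j}\le\la\chi_{j-1},\Pi_j\ra .
\]
Substituting in \eqref{eq:P} and using $R_k=Q$, we obtain $\cP\le\la\chi_0,P_0\ra+\sum_j\la\chi_{j-1},\Pi_j\ra$.
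By \eqref{eq:key}, Lemma~\ref{lem:F}(b) and $M_j\preceq\Gamma_j$,
\[
\sF(\Delta_j,\Pi_j)=\la M_j^{-1},\Pi_j\ra\ge\la\chi_j,\Pi_j\ra=\la\chi_{j-1},\Pi_j\ra-m_j\la\Delta_j,\Pi_j\ra .
\]
Proposition~\ref{prop:nojump} gives $\sum_jm_j\la\Delta_j,\Pi_j\ra\le C\sum_jm_j\delta_j^2\le C\sqrt\eta$. Therefore
\begin{equation}\label{eq:value}
\cP\le\la\chi_0,P_0\ra+\sum_{j=1}^k\sF(\Delta_j,\Pi_j)+C\sqrt\eta .
\end{equation}

Consider the chain that runs through $S_0,\dots,S_{L+1}$, moves to $R_0$, and then crosses each segment from $R_{j-1}$ to $R_j$ in $L$ equal steps.
All terms of \eqref{eq:A} are nonnegative, so we may discard any of them.
By Lemma~\ref{lem:F}(b), the first $L+1$ terms add up to $\la\chi_0,\nabla\xi(S_L)\ra$.
By Lemma~\ref{lem:root}, the limit of this quantity as $L\to\infty$ is at least $\la\chi_0,P_0\ra-C\eta$.

Discard the step to $R_0$ and the first step of each segment.
Since $\sF$ is continuous and $\sF(tA,tB)=t\sF(A,B)$, the remaining terms of segment $j$ converge as $L\to\infty$ to
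\[
\int_0^1\sF\big(\Delta_j,K(R_{j-1}+t\Delta_j)\Delta_j\big)\de t\ \ge\ \sF(\Delta_j,\Pi_j)-C\delta_j^{3/2}.
\]
The inequality follows from Lemma~\ref{lem:F}(c) and $\|K(R_{j-1}+t\Delta_j)\Delta_j-\Pi_j\|\le C\delta_j^2$.
By Proposition~\ref{prop:nojump}, $\sum_j\delta_j^{3/2}\le C\eta^{1/4}$.
Comparing with \eqref{eq:value} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi$ satisfy the secant condition, and let $\rho>0$.
The mixture $\xi+\rho\zeta$ is strict by Lemma~\ref{lem:strict}.
Its Hamiltonian is $H_N$ plus an independent centered field, so by Jensen's inequality its expected maximum is at least that of $H_N$.
Propositions~\ref{prop:guerra} and~\ref{prop:value} and Lemma~\ref{lem:first} give, on sending $\eta\to0$,
\[
\limsup_{N\to\infty}\bbE\,\GS_N\le\sA(\xi+\rho\zeta,Q).
\]
Along any chain, the increments of $Q_t$ and of $\nabla\zeta(Q_t)$ are positive semidefinite, so their norms add up to at most $\tr Q$ and $\tr\nabla\zeta(Q)$.
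By Lemma~\ref{lem:F}(c) and Cauchy--Schwarz,
\[
\sA(\xi+\rho\zeta,Q)\le\sA(\xi,Q)+n\sqrt{\rho\,\tr Q\,\tr\nabla\zeta(Q)} .
\]
Letting $\rho\to0$ gives $\limsup_N\bbE\,\GS_N\le\sA(\xi,Q)$.
By the Borell--TIS inequality, $\GS_N-\bbE\,\GS_N\to0$ in probability.
Proposition~\ref{prop:alg} supplies the matching lower bound and the algorithm.
\end{proof}

\section{Several Energies and Applications}\label{sec:apps}

Theorem~\ref{thm:main} maximizes any weighted sum of the energies $H_N^a$.
To control them separately, we show that a perturbed ground state energy is differentiable in the weights.
We then deduce the two corollaries.

\subsection{Proof of Theorem~\ref{thm:patterns}}

Let $H^\zeta_N$ be an independent Hamiltonian with the mixture $\zeta$ of \eqref{eq:zeta}.
It has degree four, so an algorithm can sample it and evaluate its gradient in polynomial time.
For $w\in(0,\infty)^r$ put $H_{N,w}=\sum_aw_aH^a_N+H^\zeta_N$.
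By Theorem~\ref{thm:main} and concentration, $N^{-1}\max_{\cS_N(Q)}H_{N,w}$ converges in probability and in mean to
\[
\mathcal E(w)=\sA(\xi_w+\zeta,Q).
\]
In particular $\mathcal E$ is convex.

\begin{lemma}\label{lem:diff}
The function $\mathcal E$ is differentiable on $(0,\infty)^r$.
\end{lemma}

\begin{proof}
Fix $w$ and take the minimizing trial of Section~\ref{sec:upper} for the strict mixture $\xi_w+\zeta$, with its matrices $\Gamma_0$ and $R_j$.
For $w'$ near $w$, let $\cP(w')$ be the value of \eqref{eq:P} for the mixture $\xi_{w'}+\zeta$, at the trial with the same $\Gamma_0$ and with $P_j=\nabla(\xi_{w'}+\zeta)(R_j)$.
By Propositions~\ref{prop:guerra} and~\ref{prop:value},
\[
\mathcal E(w')\le\cP(w'),\qquad\cP(w)\le\mathcal E(w)+C\eta^{1/4}.
\]

We claim that the second derivatives of $\cP(w')$ are bounded near $w$, uniformly in $\eta$.
The quantities $\Pi_j$ and $\theta(R_j)-\theta(R_{j-1})$ are quadratic polynomials in $w'$ with coefficients $O(\delta_j)$, and $P_0$ is one with bounded coefficients.
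Proposition~\ref{prop:nojump} gives $\sum_j(1+m_j)\delta_j\le C$ and $\Gamma_j\succeq\Gamma_0\succeq cI$.
So the first two derivatives of each $\Gamma_j$ are bounded, as are those of the first, second and last terms of \eqref{eq:P}.
The $j$-th summand of the remaining term equals
\[
\int_0^1\big\la(\Gamma_{j-1}+tm_j\Pi_j)^{-1},\Pi_j\big\ra\de t,
\]
whose second derivatives are $O(\delta_j)$. This proves the claim.

Sending $\eta\to0$ gives $\mathcal E(w+h)+\mathcal E(w-h)-2\mathcal E(w)\le C|h|^2$ for small $h$.
A convex function with this property is differentiable at $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Feasibility of $e$, concentration of the maximum and Jensen's inequality give $\mathcal E(w)\ge w^\top e$ for all $w\in(0,\infty)^r$.
For $\kappa\in(0,1]$, let $w$ minimize
\[
\mathcal E(w)-w^\top e+\tfrac\kappa2|w|^2\qquad\text{over }w\in[1,\infty)^r .
\]
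Comparing with $(1,\dots,1)$ shows that $\kappa|w|^2\le C_0$, where $C_0$ does not depend on $\kappa$.
All partial derivatives are nonnegative at the minimizer, so
\[
\partial_a\mathcal E(w)\ge e_a-\kappa w_a\ge e_a-\sqrt{C_0\kappa}\ge e_a-\eps/3
\]
once $\kappa$ is small.
Let $w^{(a)}$ be $w$ with its $a$-th coordinate decreased by $h$.
By Lemma~\ref{lem:diff} we can choose $h\in(0,1)$ such that $\mathcal E(w)-\mathcal E(w^{(a)})\ge h(e_a-2\eps/3)$ for all $a$.

Run the algorithm of Proposition~\ref{prop:alg} on $H_{N,w}$ with accuracy $h\eps/6$.
With probability tending to one, its output satisfies, for every $a$,
\[
\frac hNH_N^a(\sigma)=\frac{H_{N,w}(\sigma)-H_{N,w^{(a)}}(\sigma)}N\ge\mathcal E(w)-\mathcal E(w^{(a)})-\frac{h\eps}3\ge h(e_a-\eps).\qedhere
\]
\end{proof}

\subsection{Coupled Copies and Long-Range Potentials}

\begin{proof}[Proof of Corollary~\ref{cor:copies}]
Assume (a). Since $Q$ has unit diagonal, $|R_{il}|\le1$ on $\cB$.
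Proposition~\ref{prop:ridge} shows that each $\xi_w$ satisfies the secant condition.
Theorem~\ref{thm:main} gives (c), and Theorem~\ref{thm:patterns} gives the final assertion.
Taking $n=1$ shows that (c) implies (b).

Assume (b), and consider a chain $0=q_0\le\dots\le q_T=1$.
The term $t=0$ of \eqref{eq:A} vanishes because $\phi'(0)=0$.
For $t\ge1$, AM--GM and the monotonicity of $\phi''$ on $[0,1]$ give
\[
\sqrt{(q_{t+1}-q_t)\big(\phi'(q_t)-\phi'(q_{t-1})\big)}
\le\frac{(q_{t+1}-q_t)\phi''(q_t)^{1/2}}2+\frac{\phi'(q_t)-\phi'(q_{t-1})}{2\phi''(q_t)^{1/2}}
\le\frac12\int_{q_{t-1}}^{q_{t+1}}\phi''(q)^{1/2}\de q .
\]
(If $\phi''(q_t)=0$, the left side is zero.)
Hence $\sA(\phi,1)\le\int_0^1(\phi'')^{1/2}$.
By (b) and the equality case of AM--GM, the minimizer $a$ in Theorem~\ref{thm:scalar} equals $(\phi'')^{-1/2}$ on $(0,1)$.
Since $a$ is bounded, $\phi''(0)>0$.
Thus $(\phi'')^{-1/2}$ is smooth and even on $[-1,1]$ and concave on $(0,1)$, which gives (a).
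\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
We have $D(y)=\int_0^\infty(1-e^{-uy})\nu(\de u)$, where $\nu$ is a positive multiple of $u^{\gamma-2}e^{-au}\de u$.
For $\sigma,\sigma'\in\cS_N(Q)$ with overlap $R$, it follows that
\[
\frac1N\bbE V_i(x_i)V_l(x'_l)=\frac{c_{il}}2\int(1-e^{-uQ_{ii}})(1-e^{-uQ_{ll}})\,\nu(\de u)+\phi_{il}(R_{il}),
\]
where
\[
\phi_{il}(x)=\frac{c_{il}}2\big(D(Q_{ii}+Q_{ll})-D(Q_{ii}+Q_{ll}-2x)\big)
=\sum_{p\ge1}\frac{x^p}{p!}\cdot\frac{c_{il}}2\int(2u)^pe^{-uQ_{ii}}e^{-uQ_{ll}}\,\nu(\de u).
\]
By the Schur product theorem, the constant term and the coefficient of each $x^p$ are positive semidefinite matrices in $(i,l)$.
The constant term accounts for the additive random constants.
Write the coefficient of $x^p$ as $b_{p,i}^\top b_{p,l}$ with $b_{p,i}\in\bbR^n$.
Then the matrices $J_p=\mathbf e_i^{\otimes p}b_{p,i}^\top$ in \eqref{eq:H} define Hamiltonians $H^i_N$ with the required covariances, and $\xi_w(R)=\sum_{i,l}w_iw_l\phi_{il}(R_{il})$.

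The series for $\phi_{il}$ converges when $2|x|<a+Q_{ii}+Q_{ll}$, while $2|R_{il}|\le Q_{ii}+Q_{ll}$ on $\cB$.
So the convergence assumption on $\xi_w$ holds. Finally,
\[
\phi_{il}''(x)=2\gamma c_{il}\,(a+Q_{ii}+Q_{ll}-2x)^{-1-\gamma}.
\]
Either $\phi_{il}\equiv0$, or $(\phi''_{il})^{-1/2}$ is a positive affine function raised to the power $(1+\gamma)/2\le1$, and hence concave.
Proposition~\ref{prop:ridge} now gives the secant condition.
\end{proof}

\end{document}
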